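\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\VG}{\widetilde{V}_G}
\newcommand{\CG}{\widetilde{C}_G}
\newcommand{\CGp}{\widetilde{C}_{G,\psi}}

\begin{document}

\title[THE GENERAL DUAL ORLICZ-MINKOWSKI PROBLEM]
{GENERAL DUAL VOLUMES AND A DIRECT SOLUTION OF THE RELATED MINKOWSKI PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardner, Hug, Xing, and Ye solved the Minkowski problem for general dual Orlicz curvature measures in the case where the function $G(t,u)$ defining the general dual volume increases with $t$. Their solution, a convex body that may have the origin on its boundary, is obtained as a limit of polytopes. We give a short, self-contained proof of their theorem that involves no approximation. Fatou's lemma, applied to one family of variations of an extremal body, yields an inequality between two measures, and integrating the support function shows that equality holds.

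The same proof removes a hypothesis on the derivative of $G$ at $t=0$. The existence of polytopal solutions for discrete measures, previously the main step, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Minkowski problem asks which measures on the unit sphere $\sphere$ arise from convex bodies in $\R^n$ by a given construction. In the classical problem the construction is the surface area measure, and in Lutwak's extension \cite{Lu93} it is the $L_p$ surface area measure. For $p>1$ and measures that need not be even, the $L_p$ problem was solved by Chou and Wang \cite{CW} and by Hug, Lutwak, Yang, and Zhang \cite{HugLYZ}. Already here the origin may lie on the boundary of the solution. Orlicz versions were treated in \cite{HabLYZ, HH}.

Huang, Lutwak, Yang, and Zhang \cite{HLYZ} discovered the dual curvature measures by differentiating dual volumes in place of volume. The $L_p$ dual Minkowski problem followed in \cite{LYZ}, and B\"or\"oczky and Fodor \cite{BF} solved it for $p>1$ and dual volumes of positive order. Gardner, Hug, Weil, Xing, and Ye \cite{GHWXY} placed these problems in a common framework, built on a general dual volume $\VG(K)$ and an associated curvature measure $\CG(K,\cdot)$, both depending on a function $G(t,u)$ (see Definition~\ref{def}). For bodies that contain the origin, possibly on the boundary, the question takes the following form.

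\smallskip
{\em Given $G$, a continuous $\psi:(0,\infty)\to(0,\infty)$, and a finite Borel measure $\mu$ on $\sphere$, when is $(\psi\circ h_K)\mu$ a multiple of $\CG(K,\cdot)$ for some convex body $K$ containing the origin?}
\smallskip

Here $h_K$ is the support function of $K$. When $G_t=\partial G/\partial t>0$, the main theorem of Gardner, Hug, Xing, and Ye \cite[Theorem~6.3]{GHXY} gives the answer. Under growth conditions on $G$ and $\psi$, there is a solution with $\cH^{n-1}(\Xi_K)=0$ precisely when $\mu$ is not concentrated on a closed hemisphere. The set $\Xi_K$ is the part of $\partial K$ lying in supporting hyperplanes through the origin, which $\CG(K,\cdot)$ does not detect.

The proof in \cite{GHXY} has four stages. An extremal problem is solved for polytopes, and a quantitative perturbation argument shows that the extremal polytope has the origin in its interior. Next, $\CG(K,\cdot)$ is shown to be weakly continuous on compact convex sets containing the origin. Then $\mu$ is approximated by discrete measures. Finally, a further estimate along the approximating polytopes gives $\cH^{n-1}(\Xi_K)=0$. The first and last stages rely on constructions from \cite{BF}. Li, Sheng, Ye, and Yi \cite{LSYY} later used curvature flows and approximation by smooth measures. Their main theorem solves the equation for a wider class of $\psi$, not considered here, but does not assert that $\cH^{n-1}(\Xi_K)=0$. Both approaches work with approximating bodies that have the origin in their interiors, where the usual variational formulas apply. The same restriction on these formulas is noted as an obstacle in the recent work of B\"or\"oczky, Liu, and You \cite{BLY} on a related problem.

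Our purpose is to prove \cite[Theorem~6.3]{GHXY} directly. The general dual volume is, up to a constant, the integral over $K$ of a density that may be singular at the origin. We vary $K$ through the Aleksandrov bodies of
$$(1-\ee)h_K+\ee f,$$
where $f$ is positive and continuous and $\ee>0$. These bodies lose no point of $K$ near the origin, so Fatou's lemma gives a lower bound for the variation of $\VG$, whatever the singularity. The bound, in Lemma~\ref{variation}, involves a weighted surface area measure $S_G(K,\cdot)$ with $h_KS_G(K,\cdot)=n\CG(K,\cdot)$. In Theorem~\ref{weighted} we see that this bound alone forces an extremal body to satisfy
$$S_G(K,\cdot)=c\,(\varphi'\circ h_K)\mu,\qquad\text{where }\varphi'(t)=\psi(t)/t\text{ and }\varphi'(0)=0.$$
Multiplication by $h_K$ gives the required equation, and restriction to $\{h_K=0\}$ gives $\cH^{n-1}(\Xi_K)=0$. The result is Theorem~\ref{main}, which is \cite[Theorem~6.3]{GHXY} without the assumption made there that $tG_t(t,u)$ extends continuously by zero to $t=0$. None of the four stages above is needed, and the theorem for discrete measures, \cite[Theorem~4.4]{GHXY}, is deduced in a few lines in Section~\ref{discrete}. Beyond basic convexity and measure theory, we use only Blaschke's selection theorem, the uniqueness of the normal at almost every boundary point, and the area formula.

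Several ingredients are due to others. The general scheme is Aleksandrov's variational method (see \cite{Sch} and, for the Orlicz setting, \cite{HabLYZ}), and the extremal problem is the one used for polytopes in \cite{GHXY}. The pointwise limit \eqref{speed} is a form of \cite[Lemma~4.3]{HLYZ}; we include its short proof. Minkowski problems for weighted surface area measures were studied by Livshyts \cite{Liv} and by Kryvonos and Langharst \cite{KL}. Two-sided variational formulas for weighted volumes appear in \cite{GHWXY, KL}, and Langharst, Liu, and Tang \cite{LLT} observe that for continuous densities a translation removes the need for the body to contain the origin. The closest precedent we know for working directly with an extremal body that may have the origin on its boundary is the solution of the $L_p$ chord Minkowski problem for $p>1$ by Xi, Yang, Zhang, and Zhao \cite{XYZZ}. Their functional is homogeneous and translation invariant, whereas $\VG$ in general is neither. What is added here is the one-sided estimate at a singularity of the density, and the observation that this single estimate yields the whole theorem.

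\section{Preliminaries and Background}\label{prel}

Our notation mostly follows \cite{GHXY}, and \cite{Sch} is a general reference. Throughout, $n\ge 2$. The origin, unit ball, and unit sphere of $\R^n$ are $o$, $B^n$, and $\sphere$. Integrals written with $du$ or $dx$ over $\sphere$ or over the boundary of a convex body are taken with respect to the Hausdorff measure $\cH^{n-1}$, while $dy$ refers to Lebesgue measure. The strictly positive continuous functions on $\sphere$ form the class $C^+(\sphere)$. A finite Borel measure on $\sphere$ is {\em not concentrated on any closed hemisphere} if it gives positive mass to every open hemisphere.

A {\em convex body} is a compact convex set with interior points. We write $\cK_o^n$ for the compact convex sets containing $o$, and $\cK_{(o)}^n$ for those containing $o$ in their interiors. The {\em support function} and {\em radial function} of $K\in\cK_o^n$ are
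$$h_K(u)=\max\{\langle x,u\rangle:x\in K\}\quad\text{and}\quad\rho_K(u)=\max\{r\ge 0:ru\in K\},$$
for $u\in\sphere$. Convergence of sets means uniform convergence of support functions. By {\em Blaschke's selection theorem}, a uniformly bounded sequence in $\cK_o^n$ has a subsequence converging in $\cK_o^n$. The {\em Aleksandrov body} of $f\in C^+(\sphere)$ is
$$[f]=\{x\in\R^n:\langle x,u\rangle\le f(u)\text{ for all }u\in\sphere\}\in\cK_{(o)}^n.$$
Clearly $h_{[f]}\le f$. By compactness of $\sphere$, each $x\in\partial[f]$ satisfies $\langle x,u\rangle=f(u)$ for some $u\in\sphere$.

\subsection{Normals and radial projections of a convex body}

Let $K\in\cK_o^n$ be a convex body. A vector $v\in\sphere$ is a {\em normal} at $x\in\partial K$ if $\langle x,v\rangle=h_K(v)$. The points having only one normal, $\nu_K(x)$, form a Borel set $\reg K$ on which $\nu_K$ is continuous, and $\cH^{n-1}(\partial K\setminus\reg K)=0$; see \cite[Section~2.2]{Sch}. For $E\subset\sphere$, let $\nu_K^{-1}(E)$ be the set of boundary points with some normal in $E$, and put
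$$\pmb{\alpha}_K^*(E)=\{u\in\sphere:\rho_K(u)u\in\nu_K^{-1}(E)\}.$$
The unit vectors in the normal cone $N(K,o)$ of $K$ at $o$ are exactly the zeros of $h_K$, and we define
$$\Xi_K=\nu_K^{-1}(\sphere\cap N(K,o))=\nu_K^{-1}(\{h_K=0\}).$$

For $z\in K$, let $\pi_z(x)=(x-z)/|x-z|$. The differential of $\pi_z$ at $x\ne z$ is $|x-z|^{-1}$ times the orthogonal projection onto $\pi_z(x)^\perp$. Its Jacobian along $\partial K$ at a point of $\reg K$ is therefore $|x-z|^{-n}\langle x-z,\nu_K(x)\rangle$. If $\pi_z$ is injective on an $\cH^{n-1}$-measurable set $A\subset\partial K\setminus\{z\}$, the area formula \cite[3.2.20]{Fed} states that
\begin{equation}\label{area}
\int_{\pi_z(A)}F(u)\,du=\int_A F(\pi_z(x))\,\frac{\langle x-z,\nu_K(x)\rangle}{|x-z|^n}\,dx
\end{equation}
for Borel functions $F\ge0$ on $\sphere$. When $z\in\inte K$ we may take $A=\partial K$, and polar coordinates about $z$ then give
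\begin{equation}\label{cone}
\int_{\R^n}F(y)\,dy=\int_{\partial K}\langle x-z,\nu_K(x)\rangle\int_0^\infty F(z+r(x-z))\,r^{n-1}\,dr\,dx
\end{equation}
for Borel functions $F\ge 0$ on $\R^n$.

\section{The general dual volume and its one-sided variation}\label{volume}

In this section, $G:[0,\infty)\times\sphere\to[0,\infty)$ is a function such that
\begin{equation}\label{condG}
G\text{ is continuous, and }G_t\text{ is continuous and positive on }(0,\infty)\times\sphere.
\end{equation}
We first recall the notions introduced in \cite{GHWXY, GHXY}.

\begin{definition}\label{def}
The {\em general dual volume} of $K\in\cK_o^n$ is
$$\VG(K)=\int_{\sphere}G(\rho_K(u),u)\,du.$$
If $K\in\cK_o^n$ is a convex body and $E\subset\sphere$ is a Borel set, let
$$\CG(K,E)=\frac1n\int_{\pmb{\alpha}_K^*(E\setminus N(K,o))}\rho_K(u)\,G_t(\rho_K(u),u)\,du\in[0,\infty].$$
For $K\in\cK_{(o)}^n$ and continuous $\psi:(0,\infty)\to(0,\infty)$, the {\em general dual Orlicz curvature measure} $\CGp(K,\cdot)$ has density $1/(\psi\circ h_K)$ with respect to $\CG(K,\cdot)$.
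\end{definition}

Put $w(o)=0$ and
$$w(y)=|y|^{1-n}G_t(|y|,y/|y|)\quad\text{for }y\neq o.$$
Then $w$ is continuous and positive on $\R^n\setminus\{o\}$, and in polar coordinates we find that
\begin{equation}\label{density}
\int_K w(y)\,dy=\VG(K)-\int_{\sphere}G(0,u)\,du
\end{equation}
for $K\in\cK_o^n$. In particular, $w$ is integrable on bounded sets. For a convex body $K\in\cK_o^n$, define a Borel measure on $\sphere$, possibly infinite, by
$$S_G(K,E)=\int_{\nu_K^{-1}(E)}w(x)\,dx.$$
This is the image of the measure $w\,d\cH^{n-1}$ on $\reg K$ under $\nu_K$. Since $w>0$ except at one point,
\begin{equation}\label{null}
S_G(K,E)=0\quad\text{if and only if}\quad\cH^{n-1}(\nu_K^{-1}(E))=0.
\end{equation}

The first lemma is a known change of variables (compare \cite{BF, GHXY}).

\begin{lemma}\label{relation}
If $K\in\cK_o^n$ is a convex body, then $n\CG(K,\cdot)=h_K\,S_G(K,\cdot)$.
\end{lemma}

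\begin{proof}
Let $E\subset\sphere$ be a Borel set and let $A=\nu_K^{-1}(E\cap\{h_K>0\})$. Each $x\in A$ has a normal $v$ with $\langle x,v\rangle=h_K(v)>0$, so $x\ne o$ and $\rho_K(\pi_o(x))=|x|$. Hence $\pi_o$ maps $A$ bijectively onto $\pmb{\alpha}_K^*(E\setminus N(K,o))$, and \eqref{area} with $z=o$ gives
\[
n\CG(K,E)=\int_A\langle x,\nu_K(x)\rangle\,w(x)\,dx=\int_E h_K(u)\,dS_G(K,u).\qedhere
\]
\end{proof}

The next lemma is the only variational estimate we need. It allows $o\in\partial K$.

\begin{lemma}\label{variation}
Let $K\in\cK_o^n$ be a convex body, let $f\in C^+(\sphere)$, and put $h_\ee=(1-\ee)h_K+\ee f$ for $0<\ee<1$. Then the negative part of $f-h_K$ is integrable with respect to $S_G(K,\cdot)$, and
\begin{equation}\label{lower}
\liminf_{\ee\to0+}\frac{\VG([h_\ee])-\VG(K)}{\ee}\ge\int_{\sphere}(f(u)-h_K(u))\,dS_G(K,u).
\end{equation}
\end{lemma}

\begin{proof}
Write $g=f-h_K$, so that $h_\ee=h_K+\ee g\in C^+(\sphere)$. Fix $z\in\inte K$ and choose $M>0$ with $|g|\le Mh_{K-z}$. For $\ee<1/M$, we have
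$$(1-\ee M)(K-z)\subset[h_\ee]-z\subset(1+\ee M)(K-z).$$
Thus the ray from $z$ through $x\in\partial K$ meets $\partial[h_\ee]$ in a single point
$$x_\ee=x+\ee s_\ee(x)(x-z),\qquad\text{where }|s_\ee(x)|\le M.$$

Let $x\in\reg K$ and $v=\nu_K(x)$. Choose $v_\ee\in\sphere$ with $\langle x_\ee,v_\ee\rangle=h_\ee(v_\ee)$. Every accumulation point of $v_\ee$ as $\ee\to0+$ is a normal of $K$ at $x$, so $v_\ee\to v$. The inequalities $\langle x,v_\ee\rangle\le h_K(v_\ee)$ and $\langle x_\ee,v\rangle\le h_\ee(v)$ can be rewritten as
$$s_\ee(x)\langle x-z,v_\ee\rangle\ge g(v_\ee)\quad\text{and}\quad s_\ee(x)\langle x-z,v\rangle\le g(v).$$
Since $\langle x-z,v\rangle>0$, it follows that
\begin{equation}\label{speed}
\lim_{\ee\to0+}s_\ee(x)=\frac{g(\nu_K(x))}{\langle x-z,\nu_K(x)\rangle}.
\end{equation}

Apply \eqref{cone} to the integrable functions $w1_{[h_\ee]}$ and $w1_K$, subtract, and substitute $r=1+\ee s$. By \eqref{density}, the quotient in \eqref{lower} equals $\int_{\partial K}I_\ee(x)\,dx$, where
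$$I_\ee(x)=\langle x-z,\nu_K(x)\rangle\int_0^{s_\ee(x)}w(x+\ee s(x-z))\,(1+\ee s)^{n-1}\,ds.$$
By \eqref{speed} and the continuity of $w$, we have $I_\ee(x)\to g(\nu_K(x))\,w(x)$ for $x\in\reg K\setminus\{o\}$.

It remains to bound $I_\ee$ from below. Let $m=\min f>0$. If $|x|\le m$, then
$$\langle x,u\rangle\le\min\{h_K(u),f(u)\}\le h_\ee(u)\quad\text{for all }u\in\sphere,$$
so $x\in[h_\ee]$, whence $s_\ee(x)\ge0$ and $I_\ee(x)\ge0$. If $|x|>m$ and $\ee M\diam K\le m/2$, then $w$ is evaluated in $I_\ee(x)$ only on a fixed compact subset of $\R^n\setminus\{o\}$, so $|I_\ee(x)|\le C$ with $C$ independent of $x$ and $\ee$. Therefore $I_\ee\ge-C$ on $\reg K$ for all small $\ee$, and the limit function obeys the same bound. As $\cH^{n-1}(\partial K)<\infty$, this proves the first assertion, and Fatou's lemma gives \eqref{lower}.
\end{proof}

\section{The Minkowski problem for general measures}\label{general}

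The conditions on $\psi:(0,\infty)\to(0,\infty)$ are those of \cite[Theorem~6.3]{GHXY}:
\begin{equation}\label{condpsi}
\psi\text{ is continuous},\qquad\lim_{t\to0+}\frac{\psi(t)}{t}=0,\qquad\text{and}\qquad\int_1^\infty\frac{\psi(s)}{s}\,ds=\infty.
\end{equation}
Set $\psi(0)=0$ and
\begin{equation}\label{phi}
\varphi(t)=\int_0^t\frac{\psi(s)}{s}\,ds\quad\text{for }t\ge0.
\end{equation}
Then $\varphi$ is continuously differentiable on $[0,\infty)$, with $\varphi'(0)=0$, $\varphi'>0$ on $(0,\infty)$, and $t\varphi'(t)=\psi(t)$. Moreover, $\varphi(t)\to\infty$ as $t\to\infty$.

We first solve the problem for $S_G(K,\cdot)$. The model case for the results of this section is $G(t,u)=t^q$ and $\psi(t)=t^p$, with $q>0$ and $p>1$.

\begin{theorem}\label{weighted}
Let $G$ and $\psi$ satisfy \eqref{condG} and \eqref{condpsi}, and define $\varphi$ by \eqref{phi}. If $\mu$ is a finite Borel measure on $\sphere$ that is not concentrated on any closed hemisphere, then there are a convex body $K\in\cK_o^n$ and $c>0$ with
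\begin{equation}\label{equation}
S_G(K,\cdot)=c\,(\varphi'\circ h_K)\mu
\end{equation}
and
\begin{equation}\label{normal}
\int_{\sphere}\varphi(h_K(u))\,d\mu(u)=\varphi(1)\,\mu(\sphere).
\end{equation}
\end{theorem}

\begin{proof}
All integrals in this proof are over $\sphere$. For continuous $f\ge0$ on $\sphere$, put $\Phi(f)=\int\varphi\circ f\,d\mu$, and let
$$\cM=\{L\in\cK_o^n:\Phi(h_L)\le\Phi(1)\}.$$
This class is closed and contains $B^n$. It is also uniformly bounded. Otherwise there are $L_j\in\cM$ and $r_jv_j\in L_j$ with $r_j\to\infty$ and $v_j\to v$ in $\sphere$. Then $h_{L_j}(u)\ge r_j\langle u,v_j\rangle\to\infty$ on the open hemisphere centered at $v$, so $\Phi(h_{L_j})\to\infty$ by Fatou's lemma, which is impossible.

By Blaschke's selection theorem, some maximizing sequence for $\VG$ on $\cM$ converges to a set $K\in\cM$. For each $\delta>0$, its terms eventually lie in $K+\delta B^n$. By \eqref{density}, $\VG$ is increasing and $\VG(K+\delta B^n)\to\VG(K)$ as $\delta\to0+$. Hence $K$ maximizes $\VG$ on $\cM$. From $\VG(K)\ge\VG(B^n)$ and \eqref{density}, we see that $K$ has positive volume, so it is a convex body. Also, \eqref{normal} holds, since otherwise $K+\delta B^n$ would belong to $\cM$ for small $\delta>0$ and have larger general dual volume.

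Write
$$h=h_K,\qquad\sigma=S_G(K,\cdot),\qquad\text{and}\qquad\eta=(\varphi'\circ h)\mu.$$
The measure $\eta$ is finite, and $\int h\,d\eta>0$ because $h$ is positive on an open hemisphere. We claim that for $f\in C^+(\sphere)$,
\begin{equation}\label{key}
\int f\,d\eta<\int h\,d\eta\qquad\text{implies}\qquad-\infty<\int(f-h)\,d\sigma\le0.
\end{equation}
Indeed, with $h_\ee=(1-\ee)h+\ee f$, the right derivative of $\Phi(h_\ee)$ at $\ee=0$ is $\int(f-h)\,d\eta<0$. For small $\ee>0$ we therefore have $\Phi(h_{[h_\ee]})\le\Phi(h_\ee)<\Phi(h)$, so $[h_\ee]\in\cM$ and $\VG([h_\ee])\le\VG(K)$. Now Lemma~\ref{variation} gives \eqref{key}.

By \eqref{key}, $a-h$ is $\sigma$-integrable for every sufficiently small constant $a>0$. Subtracting two such functions shows that $\sigma$ is finite, so we may define
$$c=\int h\,d\sigma\Big/\int h\,d\eta.$$
Given any $f\in C^+(\sphere)$, apply \eqref{key} to $af$, where $0<a<\int h\,d\eta/\int f\,d\eta$, to get $a\int f\,d\sigma\le\int h\,d\sigma$. Letting $a$ increase to its upper bound, we obtain $\int f\,d\sigma\le c\int f\,d\eta$. Since $f$ is arbitrary and finite Borel measures on $\sphere$ are regular,
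$$\sigma\le c\,\eta.$$
In particular $c>0$, as $\sigma\ne0$ by \eqref{null}. The choice of $c$ means that $\int h\,d(c\eta-\sigma)=0$, so the nonnegative measure $c\eta-\sigma$ vanishes on $\{h>0\}$. It also vanishes on $\{h=0\}$, because $\varphi'(0)=0$ implies that $\eta(\{h=0\})=0$. Thus $\sigma=c\eta$, which is \eqref{equation}.
\end{proof}

The main theorem follows at once.

\begin{theorem}\label{main}
Let $G$ and $\psi$ satisfy \eqref{condG} and \eqref{condpsi}. For a finite Borel measure $\mu$ on $\sphere$, the two statements below are equivalent.

\noindent{\rm(i)} $\mu$ is not concentrated on any closed hemisphere.

\noindent{\rm(ii)} Some convex body $K\in\cK_o^n$ with $\cH^{n-1}(\Xi_K)=0$ satisfies
\begin{equation}\label{solution}
(\psi\circ h_K)\mu=\tau\,\CG(K,\cdot),
\end{equation}
with the constant
\begin{equation}\label{tau}
\tau=\frac{1}{\CG(K,\sphere)}\int_{\sphere}\psi(h_K(u))\,d\mu(u)\in(0,\infty).
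\end{equation}
\end{theorem}

\begin{proof}
Suppose that (i) holds, and take $K$ and $c$ from Theorem~\ref{weighted}. Since $\varphi'(0)=0$, \eqref{equation} gives $S_G(K,\{h_K=0\})=0$, and hence $\cH^{n-1}(\Xi_K)=0$ by \eqref{null}. Multiplying \eqref{equation} by $h_K$ and using Lemma~\ref{relation}, we get \eqref{solution} with $\tau=n/c$. The left side of \eqref{solution} has finite total mass, which is positive because $h_K>0$ on an open hemisphere. Comparing total masses gives \eqref{tau}.

Conversely, suppose that (ii) holds and that $\mu(E)=0$ for some open hemisphere $E=\{u\in\sphere:\langle u,v\rangle>0\}$. By \eqref{solution} and Lemma~\ref{relation}, $S_G(K,E\cap\{h_K>0\})=0$. Together with \eqref{null} and $\cH^{n-1}(\Xi_K)=0$, this yields $\cH^{n-1}(\nu_K^{-1}(E))=0$. However, a ray in the direction $v$ from an interior point of $K$ leaves $K$ at a point whose normals lie in $E$. The orthogonal projection of $\nu_K^{-1}(E)$ onto $v^\perp$ therefore contains that of $\inte K$, so $\cH^{n-1}(\nu_K^{-1}(E))>0$. This contradiction proves (i).
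\end{proof}

The hypotheses of \cite[Theorem~6.3]{GHXY} amount to \eqref{condG} and \eqref{condpsi}, together with the requirement that $tG_t(t,u)$ extend continuously by zero to $t=0$. The latter does not follow from \eqref{condG}. For an example, take $G(t,u)=\int_0^t\gamma(s)\,ds$, where $\gamma$ is continuous and positive on $(0,\infty)$, integrable on $(0,1)$, and satisfies $\gamma(1/j)=j^2$ for $j=1,2,\dots$. The convention $n\ge2$, implicit in \cite{GHXY}, is necessary: if $n=1$ and $G(t,u)=\psi(t)=t^2$, then (ii) forces $\mu$ to be even.

Equation \eqref{equation} also gives information on the position of the origin. Suppose that for some $c_0>0$,
\begin{equation}\label{interior}
G_t(t,u)\ge c_0\,\psi(s)/s\quad\text{whenever }0<s\le t\le1\text{ and }u\in\sphere,
\end{equation}
and let $K$ be as in Theorem~\ref{weighted}. Since $0<h_K(\nu_K(x))\le|x|$ for almost all $x\in\partial K$, we have
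$$c_0\int_{B^n\cap\partial K}|x|^{1-n}\,dx\le\int_{\partial K}\frac{w(x)}{\varphi'(h_K(\nu_K(x)))}\,dx=c\,\mu(\{h_K>0\})<\infty.$$
The first integral diverges if $o\in\partial K$, because $\partial K$ is locally the graph of a Lipschitz function of $n-1$ variables. Hence $K\in\cK_{(o)}^n$. Each of the two sufficient conditions for this conclusion given after \cite[Theorem~6.3]{GHXY} implies \eqref{interior}.

\section{The Minkowski problem for discrete measures}\label{discrete}

We finish by deducing \cite[Theorem~4.4]{GHXY}. The normalization \eqref{normal} is written there as $\|h_K\|_{\varphi,\mu}=1$.

\begin{corollary}\label{polytope}
Let $G$ and $\psi$ satisfy \eqref{condG} and \eqref{condpsi}, and let $\mu$ be a finite Borel measure on $\sphere$ whose support is finite and lies in no closed hemisphere. Then there is a convex polytope $K\in\cK_{(o)}^n$ satisfying \eqref{normal} and $\mu=\tau\,\CGp(K,\cdot)$, with $\tau$ as in \eqref{tau}.
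\end{corollary}

\begin{proof}
Take $K$ from Theorem~\ref{weighted}, and let $U$ be the finite set of those $u$ in the support of $\mu$ for which $h_K(u)>0$. By \eqref{equation} and \eqref{null}, almost all of $\partial K$ is covered by the hyperplanes $\{x:\langle x,u\rangle=h_K(u)\}$, $u\in U$. Their union is closed, and nonempty relatively open subsets of $\partial K$ have positive measure, so they cover all of $\partial K$. Hence $K$ is the intersection of the corresponding halfspaces and is a polytope. None of these hyperplanes contains $o$, so $o\in\inte K$. We may therefore divide \eqref{solution} by $\psi\circ h_K$ to obtain $\mu=\tau\,\CGp(K,\cdot)$.
\end{proof}

\end{document}
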